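# Saturated Ferromagnetism in the Double Exchange Model at Positive Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the ferromagnetic (FM) Kondo lattice, or double exchange (DE), model with quantum local spins on the hypercubic lattice in $d\ge2$ dimensions. We prove that every ground state is a fully polarized Fermi sea in two regimes. One is any spin $S\ge\frac12$ and any Hund coupling at small electron density. The other is large $S$ at any density below one electron per site, except near quarter filling in 2D, where we give a counterexample. The result is uniform in the volume and includes open shells. It disproves the conjecture that an open shell always destroys full polarization.

---

Zener [1] and Anderson and Hasegawa [2] attributed the ferromagnetism of the doped manganites to mobile electrons that are tied to local spins by Hund's rule. The standard model of this mechanism is

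$$H=-t\sum_{\langle x,y\rangle}(c_x^\dagger c_y+{\rm h.c.})-J_H\sum_x\mathbf S_x\cdot c_x^\dagger\boldsymbol\sigma c_x ,\tag{1}$$

where $c_x=(c_{x\uparrow},c_{x\downarrow})^T$, $\mathbf S_x$ is a spin $S$, and $t,J_H>0$. We put $n$ electrons on a periodic lattice of $N=L^d$ sites and write $\rho=n/N$.

Zang, Röder, Bishop and Trugman [3] showed that the ground state of (1) is not fully polarized for even $n$ on a ring, nor for $n=2$ in any dimension. Guided by small clusters, they conjectured that this happens in higher dimensions whenever the shell at the Fermi level is partly filled. Full polarization has been proved for the open chain at $J_H=\infty$ [4] and for special hoppings and fillings [5]. For the square and cubic lattices at positive density, the evidence has come from $1/S$ expansions [6] and from variational states, which reveal an instability for $S=\frac12$ at intermediate densities [7].

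Metallic ferromagnetism in $d\ge2$ has been proved for other models. These have specially designed bands [8], one-dimensional hopping [9], or a strongly anisotropic Hund coupling [10]. The authors of [10] note that the isotropic case is harder, because magnons and particle-hole pairs are both gapless.

In this Letter we treat the isotropic model (1). Let $S^t$ be the total spin, $S^t_{\max}=NS+n/2$, and let $E_0$ be the lowest energy with $S^t=S^t_{\max}$. We prove the following.

*Fix $d\ge2$ and $\delta_0>0$. There is a constant $C_0(d,\delta_0)$ with this property. Suppose that $\rho\le1-\delta_0$, that $|\rho-\frac12|\ge\delta_0$ if $d=2$, and that*

$$n\ge C_0,\qquad S\ge C_0\rho,\qquad J_HS\ge C_0\,t\rho^{2/d}.\tag{2}$$

*Then, as an operator inequality for $n$ electrons,*

$$H\ \ge\ E_0+\frac{t\rho}{C_0SL^2}\,\big(S^t_{\max}-S^t\big).\tag{3}$$

Every ground state is therefore a fully polarized Fermi sea. Since $C_0$ does not depend on $L$, this holds in the thermodynamic limit. No condition is placed on the shell, so the conjecture of [3] fails in every $d\ge2$.

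We set $t=1$, $\epsilon_k=2\sum_a(1-\cos k_a)$, and let $\mu$ be the $n$-th lowest $\epsilon_k$. Define

$$\kappa=\sqrt\mu,\qquad \xi_k=\epsilon_k-\mu,\qquad \zeta_k=\sqrt{\epsilon_k}-\kappa,\qquad F=\{k:\xi_k<0\}.$$

Constants $c,C$, and those implied by $\lesssim$, depend only on $d$ and $\delta_0$ unless stated otherwise. We have $\rho\asymp\kappa^d$, $\mu\le4d-c$, and $|\mu-4|\ge c$ if $d=2$. By (2), the numbers $\kappa L$, $S/\kappa$ and $J_HS/\kappa^2$ are as large as we wish.

For the local spins we use $\mathbf s_x=\mathbf S_x/S$ and

$$Q_x=1-P_x=\tfrac12(1-\boldsymbol\sigma\cdot\mathbf s_x)\ge0,\qquad u_x=\frac{S_x^+}{2S},\qquad v_x=\frac{S-S_x^z}{2S}.$$

We put $g_{xy}=1-\mathbf s_x\cdot\mathbf s_y\ge0$ for $x\ne y$, and $g_{xx}=0$. An *orbital* is a real function $f$ on the lattice. Its Fourier transform $\hat f$ is its *symbol*, and $\tau_zf=f(\cdot-z)$. We write $c(f)=\sum_xf(x)c_x$, and likewise $\mathbf s(f)$, $u(f)$, $v(f)$. Further,

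$$n(f)=c(f)^\dagger c(f),\qquad B(f)=\|f\|^2-n(f),\qquad Q_y[f]=c(f)^\dagger Q_yc(f).$$

With $n_k$ the occupation summed over spin,

$$H-E_0=\sum_k\xi_k\big(n_k-1_F(k)\big)+2J_HS\sum_xQ_x[\delta_x].\tag{4}$$

The classical limit shows what to expect. For classical spins and $J_H=\infty$ each site offers one spin state, so $\langle n_k\rangle\le1$ and every term of (4) is nonnegative. This is the argument of Berezin, Li and Yau, used for domain problems in [10,11]. For quantum spins $\langle n_k\rangle$ can exceed 1. We will show that, at each length scale, the excess is a small fraction of the energy stored in the state, and that the fractions are summable. The proof consists of five statements, (A) to (E), followed by the sum over scales.

The first statement is the only place where $d\ge2$ is needed. Let $\Omega(a)$ be the fraction of momenta with $|\zeta_k|\le a$.

**(A)** *(i) $\Omega(a)\lesssim\kappa^{d-1}a+a^d$ for $a\ge1/L$. (ii) For each $\eta>0$ there is $\eta'>0$ such that $\Omega(\eta'/L)\le\eta\kappa^{d-1}/L$ once $\kappa L$ is large. (iii) For $q\ne0$ and $a=\min(|q|,\kappa)$, a fraction $\gtrsim\kappa^{d-1}a$ of the momenta have $\zeta_k\le-ca$ and $\zeta_{k+q}\ge ca$.*

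Since $|\nabla\epsilon|^2\le4\epsilon$, the function $\zeta$ is 1-Lipschitz. Hence $\Omega(a)$ is at most the normalized volume of $\{|\zeta|\le a+C/L\}$. The density of states near $\mu$ is $O(\kappa^{d-2})$, which gives (i). For $d\ge3$ this density is bounded because it is the convolution of the planar density, which is in $L^3$, with a function in $L^{3/2}$.

For (ii), slice at fixed $k_3,\dots,k_d$. There are $O((\kappa L)^{d-2})$ relevant slices. Discard those in which the planar Fermi energy is within $\delta'$ of 4. For small $\delta'$ there are none if $d=2$ or $\mu\le3$. Otherwise, the same volume comparison and Hölder's inequality bound their contribution by $o(1)/L$ as $\delta'\to0$.

In the remaining slices the level curves are convex, with radius of curvature of a uniform order $T\lesssim\kappa L$ in units of the momentum spacing. By van der Corput's theorem [12], the number of lattice points inside such a curve equals its area up to $O(1+T^{2/3})$. Each slice thus contributes at most $C_{\delta'}[\eta'\kappa L+(\kappa L)^{2/3}]$ points, and (ii) follows.

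For (iii), cubic symmetry gives

$$\sum_{k\in F}(\xi_{k+q}-\xi_k)=\frac{\epsilon_q}{2d}\sum_{k\in F}(2d-\epsilon_k)\gtrsim N\kappa^d|q|^2 .$$

(If $\mu>2d$, rewrite the last sum over the complement of $F$.) The left side is the sum of $|\xi|$ over the symmetric difference of $F$ and $F+q$, where $|\xi|\le|q|(|q|+2\kappa)$. So a fraction $\gtrsim\kappa^{d-1}a$ of the momenta have $k\in F$ and $k+q\notin F$. By (i) and (ii), removing those with $|\zeta_k|$ or $|\zeta_{k+q}|$ below $ca$ costs at most half of them.

We next collect some spin algebra. For a set $\Lambda$ containing $n_\Lambda$ electrons and having total spin $S^t_\Lambda$, let $m_\Lambda=S|\Lambda|+n_\Lambda/2-S^t_\Lambda$ be its magnon number. When $\sum_xw(x)=0$, let $\mathcal G[w]=-\sum_{x,y}w(x)w(y)g_{xy}$.

**(B)** *The following operator relations hold:*

$$g_{x_0x_p}\le4p\sum_{i=1}^pg_{x_{i-1}x_i},\tag{5}$$

$$Q_x[f]\lesssim Q_y[f]+\|f\|^2g_{xy},\qquad c_\downarrow(f)^\dagger c_\downarrow(f)\lesssim Q_y[f]+\|f\|^2v_y,\tag{6}$$

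$$m_\Lambda\lesssim\frac S{|\Lambda|}\sum_{x,y\in\Lambda}g_{xy}+\sum_{x\in\Lambda}Q_x[\delta_x],\tag{7}$$

$$\mathcal G[w]=|\mathbf s(w)|^2-\frac{\|w\|^2}S=4u(w)^\dagger u(w)+4v(w)^2-\frac2S\sum_xw(x)^2v_x,\tag{8}$$

$$\mathcal G[w]\ge-\frac1S\sum_xw(x)^2g_{0x}.\tag{9}$$

Represent each local spin by $2S$ symmetrized spins $\frac12$, and let $t_{ab}$ be one minus the transposition of $a$ and $b$. Between symmetric states, $t_{ab}$ acts as $g_{xy}/2$ if $a$ is at $x$ and $b$ is at $y$. It acts as $Q_y$ if $a$ is an electron spin. We have $t_{ab}^2=2t_{ab}$, and $\|(1-U_1\cdots U_p)\Phi\|\le\sum_i\|(1-U_i)\Phi\|$ for unitaries. Writing a transposition as a product of transpositions along a path gives (5) and (6). For the second part of (6), start the path at an auxiliary spin pointing up.

For (7), fix the electron positions and note that $\sum_{a<b}t_{ab}\ge S|\Lambda|m_\Lambda$, the sum running over all spins $\frac12$ in $\Lambda$. Then route each electron through a constituent of the local spin on its own site.

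Equation (8) follows from $\mathbf s_x^2=1+1/S$ and the commutation relations.

Three spins $\frac12$ cannot be antisymmetrized, so $\{t_{ab},t_{ab'}\}=t_{ab}+t_{ab'}-t_{bb'}+2\delta_{bb'}t_{ab}$. Take $a$ at the origin and give each constituent $b$ at $x$ the weight $w_b=w(x)/2S$. Then $(\sum_bw_bt_{ab})^2\ge0$ is (9).

We now split the energy into scales. A symbol is *smooth at scale* $\ell$ if its difference quotients of each order $p\ge0$ are bounded by $C_p\ell^p$. Products and smooth functions of such symbols are again smooth, and any bounded symbol is smooth at scale $L$. Put $\langle x\rangle_\ell=1+|x|/\ell$. Summation by parts gives two facts, for every $p$:

- $\|\langle x\rangle_\ell^pf\|^2$ is bounded by $C_p$ times the fraction of momenta within $O(1/L)$ of the support of $\hat f$.
- Convolution with $f$ is bounded on square-summable functions with weight $\langle x\rangle_\ell^{\pm p}$, including vector-valued ones.

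An orbital *has scale* $\ell$ if its symbol is smooth at scale $\ell$ and supported in $|\zeta|\lesssim1/\ell$. For $1/\kappa\le\ell\le L$ we then have $\|f\|^2\lesssim\nu:=\kappa^{d-1}/\ell$. We also use the weight $\varpi(z)=\ell^{-d}\langle z\rangle_\ell^{-4d}$.

Fix a nonincreasing cutoff $\theta$, equal to 1 below $\frac12$ and to 0 above $\frac34$, such that $\sqrt\theta$ and $\sqrt\beta$ are smooth, where $\beta=1-\theta$. We need three families of orbitals.

- Let $h_R\ge0$ be the square of the unit orbital with symbol proportional to $\theta(R^2\epsilon_q)$. Then $\sum_xh_R(x)=1$, $\hat h_R$ is supported in $|q|\le\pi/R$, and $h_R(x)\le C_p\max(R,1)^{-d}\langle x\rangle_R^{-p}$.
- Let $\hat Y_R=\theta(\xi^2/E_R^2)$ with $E_R=\kappa/R+1/R^2$. This orbital has scale $R$, and $\hat Y_R=1$ on $|\zeta|\le c/R$.
- Let $\ell_j=2^j/\kappa$ for $0\le j\le j_*$, where $L/2<\ell_{j_*}\le L$. Put $\beta_j=\beta(-\ell_j\zeta/2)$ for $j\le j_*$ and $\beta_{j_*+1}=1_F$. Set $W_j=|\xi|(\beta_{j+1}-\beta_j)$ and $\hat\varphi_j=(\ell_jW_j/\kappa)^{1/2}$. Then $\varphi_j$ has scale $\ell_j$ and $\sum_jW_j=|\xi|1_F$.

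Both sides of (3) commute with translations. It suffices to test (3) on a normalized translation eigenvector $\psi$, whose expectations we denote by $\langle\cdot\rangle$. Define

$$e_+=\frac1N\sum_{k\notin F}\xi_k\langle n_k\rangle,\qquad r=\langle Q_0[\delta_0]\rangle,\qquad b_j=\frac\kappa{\ell_j}\langle B(\varphi_j)\rangle,\qquad\gamma=\sum_{x,y}h_*(x)h_*(y)\langle g_{xy}\rangle .$$

Here $h_*=h_{C/\kappa}$, with $C$ so large that $h_**h_*\gtrsim\kappa^d$ on $|x|\le2\max(1,1/\kappa)$. By (4),

$$(\langle H\rangle-E_0)/N=e_++2J_HSr+\sum_jb_j .\tag{10}$$

The $b_j$ can be negative. We therefore introduce the nonnegative quantity

$$e=e_++2J_HSr+\sum_j|b_j|+\kappa^{d+2}\gamma .$$

Averaging (5) over an intermediate site gives $\langle g_{0x}\rangle\lesssim\gamma$ for $|x|\le\max(1,1/\kappa)$. Chaining such steps, and using (7) and $r\lesssim e/\kappa^2$, we obtain

$$\langle g_{0x}\rangle\lesssim(\kappa^{-2}+|x|^2)\,e/\kappa^d,\qquad\langle m_\Lambda\rangle\lesssim SM^{d+2}e/\kappa^d\tag{11}$$

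for cubes $\Lambda$ of side $O(M)$, $M\ge1/\kappa$. Taking $\Lambda$ to be the whole lattice, we see that (3) follows from

$$e\lesssim(\langle H\rangle-E_0)/N.\tag{12}$$

The next statement says that electrons near the Fermi surface are rarely antiparallel to nearby local spins.

**(C)** *If $f$ has scale $\ell$, with $1/\kappa\le\ell\le L$, then $\langle Q_z[f]\rangle\lesssim(\ell/\kappa)\langle z\rangle_\ell^2\,e$. For all $0<R\le L$, $\langle Q_z[Y_R]\rangle\lesssim r+(R/\kappa)\langle z\rangle_R^2\,e$.*

Suppose that $\hat f$ is smooth at scale $\ell\ge1/\kappa$, that $f=f*Y$, and that $\|f\|\lesssim\|Y\|$. By translation invariance and (6),
$$\langle Q_0[f]\rangle\lesssim\langle Q_0[\tau_zf]\rangle+\|f\|^2\langle g_{0z}\rangle.$$
Average over $z$ with the weight $\varpi$. The vectors $Q_0^{1/2}c(\tau_zf)\psi$ are the convolution of $f$ with the vectors $Q_0^{1/2}c(\tau_yY)\psi$. The weighted convolution bound, (6) and (11) then give

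$$\langle Q_0[f]\rangle\lesssim\langle Q_0[Y]\rangle+\|Y\|^2\ell^2e/\kappa^d .\tag{13}$$

Let $a(R)=\langle Q_0[Y_R]\rangle$. For $R\le1/\kappa$ the symbol of $\delta_0-Y_R$ lives where $\xi\gtrsim R^{-2}$. Hence $\langle n(\delta_0-Y_R)\rangle\lesssim R^2e$ and $a(R)\lesssim r+R^2e$. For $R\ge1/\kappa$ and $D\ge2$, (13) gives
$$a(R)\le C_1a(R/D)+C_D(R/\kappa)e,$$
with $C_1\ge1$ independent of $D$. Choosing $D=2C_1$ and iterating yields $a(R)\lesssim(R/\kappa)e$. The first claim now follows from (13) with $Y=Y_{c\ell}$, together with (6) and (11). This also covers $Y_R$ for $R\ge1/\kappa$.

For $R<1/\kappa$ it is enough to show $\langle Q_0[\delta_z]\rangle\lesssim r+|z|^2e$. Let $Y=Y_{1/\kappa}$. If $|z|\ge1/\kappa$, write $\delta_z=\tau_zY+\tau_z(\delta_0-Y)$ and use the bounds just proved. If $|z|<1/\kappa$, write
$$\delta_z=\delta_0+(\tau_z-1)Y+(\tau_z-1)(\delta_0-Y).$$
The second term is $\kappa|z|$ times an orbital of scale $1/\kappa$. The third has occupation $\lesssim|z|^2e_+$. This proves (C).

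An error that does not vanish in the FM state would be fatal to (12), however small. The following device makes errors proportional to magnon numbers. A $\Lambda$-*highest weight vector* is an eigenvector of $m_\Lambda$ annihilated by the spin raising operator of $\Lambda$.

**(D)** *Let $\Lambda_0\subset\dots\subset\Lambda_I$ end with the whole lattice. Let $O$ be Hermitian, with nonnegative expectation in every state with all spins up, for any electron number. Let $O_i$ be Hermitian, rotation invariant, number conserving and supported in $\Lambda_i$. Assume $\|O-O_i\|\le\Delta_i$, where $\Delta_i$ decreases to $\Delta_I=0$. Suppose that $O$ has expectation at least $-\varsigma m$, with $\varsigma\geq0$, in every unit $\Lambda_0$-highest weight vector with $m_{\Lambda_0}=m\ge1$. Then*

$$O\ge-\varsigma\,m_{\Lambda_0}-2\sum_{i\ge1}\Delta_{i-1}m_{\Lambda_i}.$$

The operator $\tilde O_i=O_i+\Delta_i\ge O$ commutes with the total spin of $\Lambda_i$ and with $m_{\Lambda_i}$, so it can be tested on highest weight vectors. It is nonnegative where $m_{\Lambda_i}=0$, because a fully polarized state of $\Lambda_i$ extends to one of the whole lattice. In particular $\tilde O_0\ge-\varsigma m_{\Lambda_0}$. With $\Pi$ the projection on $m_{\Lambda_i}\ge1$,
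$$\tilde O_i\ge\Pi\tilde O_i\Pi\ge\Pi\tilde O_{i-1}\Pi-2\Delta_{i-1}\Pi.$$
The $m_{\Lambda_i}$ are nonnegative and commute with each other, so induction gives (D).

We can now state the quantum replacement for $\langle n_k\rangle\le1$. Let $1/\kappa\le\ell\le L$ and $\lambda\ge1$, and put $R=\ell/\lambda$, $h=h_R$ and $Z=S\ell$. Let $\varphi$ and $\sqrt\nu\,\chi$ have scale $\ell$. Here $\chi$ is either zero or a unit orbital orthogonal to $\varphi$ with symbol supported in $\zeta>0$. Define

$$w=h*(\chi\varphi),\qquad\Gamma=\sum_{y,z,z'}\varphi(y)^2h(y-z)h(y-z')g_{zz'}\ge0 .$$

**(E)** *There is $\delta=\delta(d)>0$ with this property. Suppose that $Z$ is large, that $J_HS\ge\lambda\kappa/\ell$, and that some $0<\omega\le1/\ell$ satisfies*

$$\Omega(\omega)\le\lambda^{-6d}\nu,\qquad\lambda^{6d}/(\omega\ell)\le Z^{\delta/2}.\tag{14}$$

*Then*

$$\tfrac12\langle\Gamma\rangle+\tfrac18\langle\mathcal G[w]\rangle\le\langle B(\varphi)\rangle+C\nu\langle n(\chi)\rangle+C\lambda^{-1/2}(\ell/\kappa)\,e .\tag{15}$$

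To prove this we first average the local spins, which makes them nearly classical. A bar denotes convolution with $h$. Let

$$A=\sum_y\varphi(y)\bar P_yc_y,\qquad\mathcal O=\|\varphi\|^2-A^\dagger A .$$

Then $B(\varphi)\ge\mathcal O-2\,{\rm Re}\,c(\varphi)^\dagger(c(\varphi)-A)$. By translation invariance, the last product has expectation $\langle c(f)^\dagger\bar Q_0c(\delta_0)\rangle$, where $\hat f=|\hat\varphi|^2$. The operator $\bar Q_0$ carries momentum at most $\pi/R$, so $\delta_0$ may be replaced by $Y:=Y_{cR}$. We apply the Schwarz inequality to each $Q_z\ge0$, and then (C). Since $r\le(R/\kappa)e$ by the condition on $J_H$,

$$\langle B(\varphi)\rangle\ge\langle\mathcal O\rangle-C\lambda^{-1/2}(\ell/\kappa)e .\tag{16}$$

Let $p_z=\varphi\,\tau_zh$. We use ${\rm tr}\,\bar P_y^2=\frac12(1+|\bar{\mathbf s}_y|^2)$ and

$$\sum_\sigma\big[(\bar P_y)_{\sigma\alpha},(\bar P_{y'})_{\alpha'\sigma}\big]=\frac1{2S}\sum_zh(y-z)h(y'-z)(\boldsymbol\sigma\cdot\mathbf s_z)_{\alpha'\alpha}.$$

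Evaluating $\sum_\sigma\{A_\sigma,A_\sigma^\dagger\}$ with these gives the exact identity

$$\mathcal O=\tfrac12\Gamma+\sum_\sigma A_\sigma A_\sigma^\dagger-\mathcal C,\qquad\mathcal C=\frac1{2S}\sum_z\Big[\|p_z\|^2-c(p_z)^\dagger\boldsymbol\sigma\cdot\mathbf s_z\,c(p_z)\Big].\tag{17}$$

The negative term $-\mathcal C$ comes from spin commutators.

We also use $f_z=\varphi\,\tau_zh'$, where $\hat h'=\theta(R^2\epsilon_q/32)$ equals 1 on the support of $\hat h$. Thus $\sum_zf_z=\varphi$ and $A=\sum_z\bar P_zc(f_z)$. The symbols of $p_z$ and $f_z$ are supported in $|\zeta|\lesssim1/R$. Summation by parts gives

$$|\hat p_z|,|\hat f_z|\lesssim\lambda^d\varpi(z),\qquad\|p_z\|,\|f_z\|\lesssim\lambda^{3d/2}\sqrt\nu\,\varpi(z),\tag{18}$$

and the same bounds hold with any faster power decay in $z$.

Let $\hbar=1/(S\ell^d)\lesssim1/Z$. Then $\|\mathcal C\|\lesssim\lambda^{3d}\nu\hbar$, and (17) implies $\|A_\sigma\|^2\lesssim\nu$. Moreover $\{c_\alpha(\chi),A_\sigma^\dagger\}=\frac12(\boldsymbol\sigma\cdot\mathbf s(w))_{\alpha\sigma}$. Applying this to a vector, taking squared norms and using (8), we find $\frac12\mathcal G[w]\le4\sum_\sigma A_\sigma A_\sigma^\dagger+C\nu\,n(\chi)$. Hence

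$$\mathcal O\ge\tfrac12\Gamma+\tfrac18\mathcal G[w]-C\nu\,n(\chi)-C\lambda^{3d}\nu\hbar .\tag{19}$$

This bound will suffice when many magnons are present. When there are few, we must cancel $\mathcal C$.

Put $M=Z^\delta\ell$, and let $\Lambda$ be the cube $|x|_\infty\le2M$, or the whole lattice if that is smaller. We write $X\preceq X'$ for $X\lesssim Z^{C\delta}X'$, where the $C$ in the exponent depends only on $d$. All kernels below decay faster than any power on a scale $O(1/\omega)$, and $M\omega\ge Z^{\delta/2}$. Their tails beyond distance $M$ contribute $O(Z^{-p})$ for every $p$, and we omit such terms.

Let $\Phi$ be a unit $\Lambda$-highest weight vector with magnon number $m\ge1$. It lies in the subspace $2S\sum_{x\in\Lambda}v_x\le m$. Define $Y^+$ by $\hat Y^+=\beta(2\zeta/\omega)$, and count the electronic excitations of $\Phi$ by

$$\mathcal N=\sum_{|y|\le M}\Big[\sum_i\|c_\uparrow(\tau_y\varphi_i)^\dagger\Phi\|^2+\|c(\tau_yY^+)\Phi\|^2+\|c_\downarrow(\tau_yY)\Phi\|^2\Big].$$

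Here $i$ runs over $cR\le\ell_i\le C/\omega$. Note that $\|c_\uparrow(f)^\dagger\Phi\|^2=\langle B(f)\rangle_\Phi+\|c_\downarrow(f)\Phi\|^2$, and that $\|\varphi_i\|^2,\|Y\|^2\preceq\nu\lesssim S/Z$. So (6) gives

$$0\le\mathcal N\le\langle\hat{\mathcal N}\rangle_\Phi+CZ^{C\delta-1}m,\tag{20}$$

with the rotation invariant operator

$$\hat{\mathcal N}=\sum_{|y|\le M}\Big[\sum_i\big(B(\tau_y\varphi_i)+CQ_y[\tau_y\varphi_i]\big)+n(\tau_yY^+)+CQ_y[\tau_yY]\Big].$$

In the original state $\psi$, (C) and the definition of $e$ give $\langle\hat{\mathcal N}\rangle\preceq\ell^d(\ell/\kappa)e$.

Split $f_z=f_z^-+f_z^0+f_z^+$, with $\hat f_z^\pm=\beta(\pm\zeta/\omega)\hat f_z$. We have $p_z=p_z*Y$ and $f_z^+=f_z^+*Y^+$. Since $\sum_i\hat\varphi_i^2\gtrsim\min(1,L|\zeta|)$ on $F$, we also have $f_z^-=\sum_i\varphi_i*f_{z,i}$, with $\hat f_{z,i}=\hat f_z^-\hat\varphi_i/\sum_{i'}\hat\varphi_{i'}^2$. The Schwarz inequality in these convolutions gives

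$$\sum_z\Big[\|c_\downarrow(p_z)\Phi\|+\|c_\uparrow(f_z^+)\Phi\|+\|c_\uparrow(f_z^-)^\dagger\Phi\|\Big]\preceq\sqrt{\nu\mathcal N}.\tag{21}$$

Now suppose $m\le m_*:=Z^{(d+4)\delta}$. We have $\bar u^\dagger\bar u\le\bar v$ and $[\bar u,\bar u^\dagger]\le\|h\|^2/2S$. So on states with at most $m_*+2$ local spin flips in $\Lambda$, and for $|z|\le M$, the operators $\bar u_z,\bar u_z^\dagger$ have norm $\preceq\sqrt\hbar$ and $\bar v_z$ has norm $\preceq\hbar$. Call a term *negligible* if its size is $\preceq\nu\hbar(\sqrt{\mathcal N}+Z^{-1/2})$. In components,

$$A_\uparrow=\sum_z\big[(1-\bar v_z)c_\uparrow(f_z)+\bar u_z^\dagger c_\downarrow(f_z)\big],\qquad A_\downarrow=\sum_z\big[\bar u_zc_\uparrow(f_z)+\bar v_zc_\downarrow(f_z)\big].$$

The $\bar v$ term changes $\|A_\downarrow^\dagger\Phi\|^2$ negligibly. The other term equals $\sum_zu_zc_\uparrow(p_z)$. Normal ordering its spin operators with $[u_z,u_z^\dagger]=(1-2v_z)/2S$ gives, up to negligible terms,

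$$\|A_\downarrow^\dagger\Phi\|^2=\mathcal Q+\frac1{2S}\sum_z\|c_\uparrow(p_z)^\dagger\Phi\|^2,\qquad\mathcal Q=\sum_{z,z'}\big\langle\bar u_{z'}\Phi,\,c_\uparrow(f_z)c_\uparrow(f_{z'})^\dagger\,\bar u_z\Phi\big\rangle .$$

The second term cancels $\langle\mathcal C\rangle_\Phi$ up to negligible terms. Indeed, their difference is at most

$$\frac CS\sum_z\Big[\|c_\downarrow(p_z)\Phi\|^2+\|p_z\|^2\langle v_z\rangle_\Phi^{1/2}\Big],$$

which is negligible by (18), (21) and $\sum_{z\in\Lambda}\langle v_z\rangle_\Phi^{1/2}\le(|\Lambda|m/2S)^{1/2}$.

Next replace $\bar u_z$ by $d_z=\bar u_z-\bar u_0$ in $\mathcal Q$. Since $\sum_zf_z=\varphi$, the change is $\preceq\sqrt\nu\,\hbar\,\|c_\uparrow(\varphi)^\dagger\Phi\|$. The vectors $c_\uparrow(\varphi)^\dagger\Phi$ and $A_\uparrow^\dagger\Phi$ differ by $\preceq\sqrt{\nu\hbar}$. The change is therefore at most the term $\|A_\uparrow^\dagger\Phi\|^2$ of (17) plus a negligible amount.

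Let $\Theta$ be the one-particle projection on $\zeta>0$. For up electrons,

$$c(f_z)c(f_{z'})^\dagger=(f_z,\Theta f_{z'})+\Big[c(f_z)c(f_{z'}^-)^\dagger-c(f_{z'}^+)^\dagger c(f_z)\Big]+E_{zz'},\qquad\|E_{zz'}\|\le2\|f_z\|\|f_{z'}^0\| .$$

We estimate the three contributions to $\mathcal Q$ in turn.

The first is $\|\sum_z\Theta f_z\otimes d_z\Phi\|^2$. Projecting the first factor on $\chi$ shows that this is at least $\|u(w)\Phi\|^2$. By (8), it is at least $\frac18\langle\mathcal G[w]\rangle_\Phi$ minus a negligible term.

The bracket is negligible by (21), because fermion operators commute with $d_z$.

For the last contribution, (18) and (14) give $\|f_z^0\|\lesssim\lambda^{-2d}\sqrt\nu\,\varpi(z)$. We need one more power of $\lambda$ than is immediately visible, so we note that $\lambda^{3d/2}\lambda^{-2d}=\lambda^{-d/2}\le\lambda^{-1}$. The contribution is thus $\lesssim\lambda^{-1}\nu\sum_{|z|\le M}\varpi(z)\|d_z\Phi\|^2$. By (8) for the function $\tau_zh-h$, this is $\lesssim\lambda^{-1}\nu\langle V\rangle_\Phi$ up to a negligible term, where

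$$V=\sum_{|z|\le M}\varpi(z)\sum_{y,y'}h(y-z)h(y')g_{yy'}\ge0 .$$

Altogether, for $1\le m\le m_*$,

$$\big\langle\mathcal O-\tfrac12\Gamma-\tfrac18\mathcal G[w]+C\lambda^{-1}\nu V\big\rangle_\Phi\ge-CZ^{C\delta}\nu\hbar\big(\sqrt{\mathcal N}+Z^{-1/2}\big).\tag{22}$$

We apply (D) to

$$O=\mathcal O-\tfrac12\Gamma-\tfrac18\mathcal G[w]+C\nu\,n(\chi)+C\lambda^{-1}\nu V+\nu\hbar Z^{1/4}\hat{\mathcal N},\qquad\varsigma=C\nu\hbar Z^{-(d+3)\delta}.$$

Take $\delta$ small. For $m>m_*$, (19) and (20) give $\langle O\rangle_\Phi\ge-\varsigma m$. For $1\le m\le m_*$ the same follows from (22), (20) and $CZ^{C\delta}\sqrt{\mathcal N}\le Z^{1/4}\mathcal N+C^2Z^{2C\delta-1/4}$.

In a state with all spins up, $g_{xy}$ and $Q_yc_x$ vanish and $\langle B(f)\rangle\ge0$, so $O$ has nonnegative expectation there. Let $\Lambda_i$ be $\Lambda$ dilated by $2^i$, and let $O_i$ be $O$ with all kernels truncated to $\Lambda_i$. Then $\Delta_i\le C_p(2^iZ)^{-p}$ for every $p$. By (D) and (11),
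$$\langle O\rangle\ge-CZ^{-\delta}(\ell/\kappa)e.$$
Finally, $\nu\langle V\rangle\lesssim(\ell/\kappa)e$ by (11), and $\nu\hbar Z^{1/4}\langle\hat{\mathcal N}\rangle\preceq Z^{-3/4}(\ell/\kappa)e$. Together with (16), this proves (E).

It remains to sum over scales. We bound the spin part $\gamma$ of $e$ first. For a symbol $\hat f$, let $\mathcal L(\hat f)=-\sum_xf(x)\langle g_{0x}\rangle$. Then $\gamma=\mathcal L(1-\hat h_*^2)$ and $\langle\mathcal G[w]\rangle=\mathcal L(|\hat w|^2)$.

Apply (E) with $\ell=1/\kappa$, $\varphi=\varphi_0$, $\chi=0$ and a constant $\lambda=\lambda'$. Call the corresponding kernel $h_\flat$. Since $\|\varphi_0\|^2\gtrsim\kappa^d$, we can fix $\lambda'$ so large that

$$\kappa^{d+2}\mathcal L(1-\hat h_\flat^2)\le C|b_0|+e/4 .\tag{23}$$

From now on constants may depend on $\lambda'$. In all further uses of (E) at scale $\ell_j$ we take

$$\lambda_j=\lambda_*\big(1+\min(j,j_*-j)\big)^4,$$

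where $\lambda_*$ is a large constant. Note that $\sum_j\lambda_j^{-1/2}\lesssim\lambda_*^{-1/2}$.

The hypotheses of (E) hold, here and in (23), when $C_0$ is large enough. If $L/\ell_j\ge C\lambda_j^{6d}$, take $\omega=c\lambda_j^{-6d}/\ell_j$ and use (A)(i). Otherwise $j_*-j$, and hence $\lambda_j$, is bounded in terms of $\lambda_*$, and (A)(ii) supplies $\omega=\eta'/L$. In both cases $\lambda_j^{6d}/(\omega\ell_j)$ is at most $C(\lambda_*)$ times a fixed power of $1+j$, whereas $Z=2^jS/\kappa$. Also $\lambda_j\kappa/\ell_j\lesssim\lambda_*\kappa^2$.

The remainder $\Xi=\hat h_\flat^2-\hat h_*^2$ is smooth at scale $1/\kappa$, is $O(|q|^2/\kappa^2)$, and is supported in $|q|\lesssim\kappa$. A dyadic partition gives $\Xi=\sum_{j=0}^{j_*}\Xi_j$, where $4^j\Xi_j$ is even, smooth at scale $\ell_j$ and supported in $|q|\asymp1/\ell_j$.

For each $j$ choose
$$\hat\varphi^2=(\ell_j/\kappa)\sum_{|i-j|\le i_0}W_i,$$
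with $i_0$ a large constant. The sum telescopes, so $\varphi$ has scale $\ell_j$. Let $\chi$ be a unit orbital whose symbol is a smooth nonnegative function of $\zeta$, constant on $c\le\ell_j\zeta\le C$ and supported in $c/2\le\ell_j\zeta\le2C$. By (A)(iii), the symbol $\nu^{-1/2}\hat w$, which is smooth at scale $\ell_j$, is at least $c$ on the support of $\Xi_j$. For large $C'$ we can therefore write

$$4^j\Xi_j=C'\nu^{-1}\hat w^2-\hat w_1^2,\qquad\hat w_1=\nu^{-1/2}\hat w\,\big(C'-4^j\nu\,\Xi_j/\hat w^2\big)^{1/2}.$$

The symbol $\hat w_1$ is smooth at scale $\ell_j$, vanishes at $q=0$, and is supported in $|q|\lesssim\lambda_j/\ell_j$. By (9) and (11), $\mathcal L(\hat w_1^2)\ge-C\lambda_j^d\hbar\,\ell_j^2e/\kappa^d$. Combining this with (15),

$$\kappa^{d+2}\mathcal L(\Xi_j)\lesssim\sum_{|i-j|\le i_0}|b_i|+\frac\kappa{\ell_j}\nu\langle n(\chi)\rangle+\lambda_j^{-1/2}e .$$

The middle terms sum over $j$ to $O(e_+)$. Adding (23),

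$$\kappa^{d+2}\gamma\le C\Big(e_++\sum_j|b_j|\Big)+\big(\tfrac14+C\lambda_*^{-1/2}\big)e .\tag{24}$$

Finally, (E) with $\varphi=\varphi_j$ and $\chi=0$ gives $b_j\ge-C\lambda_j^{-1/2}e$. Hence $\sum_j|b_j|\le\sum_jb_j+C\lambda_*^{-1/2}e$. Inserting this and (24) into the definition of $e$, and using (10),

$$e\le C(\langle H\rangle-E_0)/N+\big(\tfrac14+C\lambda_*^{-1/2}\big)e .$$

Fix $\lambda_*$ so that the last bracket is at most $\frac12$. This proves (12), and with it (3).

The two restrictions on the filling that may look technical are needed. Some lower bound on $n$ is required by the two-electron result of [3]. Quarter filling in 2D is a true exception: *for $d=2$, even $L\ge4$ and $n=N/2$, the ground state is not fully polarized, for any $S$ and $J_H>0$.*

This can be shown with a twisted state of the kind used for rings in [3]. Let $q=(2\pi/L,0)$ and $F=\{|k_1|+|k_2|<\pi\}$. The set $F'=F\cup(F-q)$ has $N/2$ points, and both $F'$ and $F'+q$ are lowest-energy Fermi seas. Let $|F'\rangle$ be the corresponding state with all spins up, and

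$$\Psi=\sum_xe^{iqx}\big(S_x^-+c_{x\downarrow}^\dagger c_{x\uparrow}\big)|F'\rangle .$$

The Hund energy of $\Psi$ is minimal. Its excess kinetic energy is proportional to $\sum_{k\in F'}(\epsilon_{k+q}-\epsilon_k)=0$, so its mean energy is $E_0$. The component of $\Psi$ with $S^t=S^t_{\max}$ is a spin rotation partner of $\sum_kc_{k+q\uparrow}^\dagger c_{k\uparrow}|F'\rangle$. This vector is nonzero, and each of its terms moves an electron out of $F$, so its mean energy exceeds $E_0$. The component with $S^t=S^t_{\max}-1$ must then have mean energy below $E_0$.

The open-shell instability is thus a property of Fermi surfaces that are too small or too flat. It requires that a shift by a spin-wave momentum cost almost nothing, and (A)(iii) rules this out for a large curved surface. Inequality (3) persists at $J_H=\infty$, by restriction to states of minimal Hund energy. It also persists when a Hubbard repulsion is added, since that term is nonnegative and vanishes on FM states.

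For the values $J_H=20t$ and $S=\frac12$ or $\frac32$ used in [3], the theorem gives saturated ferromagnetism on a whole interval of small densities. We have not estimated $C_0$, and we do not claim that $S=\frac32$ is covered at the dopings of the manganites. The instabilities found in [7] indicate that some condition relating $S$ and $\rho$ is unavoidable.

In summary, the quantum DE model in $d\ge2$ has a fully polarized metallic ground state when $\rho/S$ is small and the Hund energy exceeds a constant multiple of the Fermi energy, apart from the neighborhoods of half filling and of 2D quarter filling. Open and closed shells behave alike, and each unit of total spin removed costs an energy at least of order $t\rho/(SL^2)$.

**Acknowledgements:** Besides [3] and [11], the proof draws on ideas from three earlier works. Measuring energy relative to the Fermi sea as in (4) follows Frank, Lewin, Lieb and Seiringer [13]. Comparing quantum with classical spins goes back to Lieb [14]. Bounding the spin deficit of a box by its exchange energy, as in (7) and (11), was used for the Heisenberg ferromagnet by Correggi, Giuliani and Seiringer [15].

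---

[1] C. Zener, Phys. Rev. **82**, 403 (1951).

[2] P. W. Anderson and H. Hasegawa, Phys. Rev. **100**, 675 (1955).

[3] J. Zang, H. Röder, A. R. Bishop and S. A. Trugman, arXiv:cond-mat/9606148.

[4] K. Kubo, J. Phys. Soc. Jpn. **51**, 782 (1982). For a review see K. Kubo *et al.*, arXiv:cond-mat/9811286.

[5] S.-Q. Shen, Eur. Phys. J. B **2**, 11 (1998).

[6] D. I. Golosov, Phys. Rev. Lett. **84**, 3974 (2000); N. Shannon and A. V. Chubukov, Phys. Rev. B **65**, 104418 (2002); M. Frakulla *et al.*, arXiv:2602.10086.

[7] R. E. Brunton and D. M. Edwards, J. Phys.: Condens. Matter **10**, 5421 (1998); P. Wurth and E. Müller-Hartmann, Eur. Phys. J. B **5**, 403 (1998).

[8] A. Tanaka and H. Tasaki, arXiv:cond-mat/0611318 and arXiv:1601.04265.

[9] Y. Li, E. H. Lieb and C. Wu, Phys. Rev. Lett. **112**, 217201 (2014).

[10] J. Fröhlich and D. Ueltschi, J. Stat. Phys. **118**, 973 (2005).

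[11] F. A. Berezin, Math. USSR Izv. **6**, 1117 (1972); P. Li and S.-T. Yau, Commun. Math. Phys. **88**, 309 (1983); J. K. Freericks, E. H. Lieb and D. Ueltschi, Phys. Rev. Lett. **88**, 106401 (2002).

[12] J. G. van der Corput, Math. Ann. **81**, 1 (1920).

[13] R. L. Frank, M. Lewin, E. H. Lieb and R. Seiringer, Duke Math. J. **162**, 435 (2013).

[14] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).

[15] M. Correggi, A. Giuliani and R. Seiringer, Commun. Math. Phys. **339**, 279 (2015).
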